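\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,amsfonts,bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\1}{\mathbbm 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\hgt}{ht}

\title{The modular $n$-queens problem for arbitrary riders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rider is a chess piece that slides along the directions in a fixed finite set $V\subset\mathbb Z^d$.
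We solve the problem of placing $n^{d-1}$ non-attacking riders on the modular board $(\mathbb Z/n\mathbb Z)^d$, for every rider and all large $n$.
The answer is governed by a computable integer $D(V)$.
It is necessary that $n$ be coprime to $D(V)$, and for large $n$ this is sufficient unless one of finitely many exceptional prime powers divides $n$ exactly.
This extends the theorems of P\'olya and of Halberstam, Lee, and Schildkraut on queens.
Unlike queens, many riders can be placed when no affine placement exists.
For the rider attached to a graph, boards of prime order are controlled by the chromatic number, and boards of high prime power order by the clique number.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

P\'olya \cite{polya} showed in 1918 that an $n\times n$ torus holds $n$ non-attacking queens exactly when $\gcd(n,6)=1$.
Halberstam, Lee, and Schildkraut \cite{HLS} recently found the corresponding condition for queens in every dimension.
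Here we identify the number that takes the place of $6$ for an arbitrary piece that moves along lines.

Let $d\geq2$. A \emph{rider} is a set $V$ of $r\geq1$ primitive vectors in $\ZZ^d$, no two of them parallel.
For $v\in V$, a \emph{$v$-line} is a coset of the subgroup of $(\ZZ/n\ZZ)^d$ generated by $v$, and two cells \emph{attack} each other if they share a line.
There are $n^{d-1}$ lines in each direction, so at most $n^{d-1}$ cells can be mutually non-attacking.
We call a set of $n^{d-1}$ non-attacking cells a \emph{configuration}, and we call $n$ \emph{admissible} if one exists.
By taking translates of a configuration along one $v\in V$, we see that $n$ is admissible if and only if the board can be filled with $n$ symbols so that each line contains each symbol once.
A configuration is \emph{affine} if it has the form $\{x:\ip\xi x=0\}$, where every $\ip\xi v$ is a unit modulo $n$.

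Our criterion uses an invariant of $V$ that is defined without reference to $n$.
Call a finitely supported function $b\colon\ZZ^d\to\ZZ^d$ a \emph{balanced field} if $\sum_{j\in\ZZ}b(x+jv)$ is a multiple of $v$ for all $x\in\ZZ^d$ and $v\in V$.
For such a $b$, grouping terms along lines shows that the polynomial $\sum_x\ip{b(x)}z\ip xz^k$ vanishes on each of the $r$ hyperplanes $\ip vz=0$.
It is therefore zero for $k<r-1$, and there is a rational number $\res(b)$, the \emph{residue} of $b$, with
\begin{equation}\label{eq:res}
\frac1{(r-1)!}\sum_{x\in\ZZ^d}\ip{b(x)}z\ip xz^{r-1}=\res(b)\prod_{v\in V}\ip vz.
\end{equation}
Let $D(V)$ be the least common denominator of the residues of all balanced fields. It divides $(r-1)!$ by Gauss's lemma.
For example, for the ordinary queen, put $b(x)=(x_2,-x_1)$ at the four unit vectors and $b=0$ elsewhere. This field is balanced and has residue $\pm1/3$.

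For a prime power $q$, we write $q\,\|\,n$ if $q\mid n$ and $\gcd(q,n/q)=1$.

\begin{theorem}\label{thm:main}
For every rider $V$ there is a finite set $\cE$ of prime powers with the following property.
Every admissible $n$ satisfies
\begin{equation}\label{eq:cond}
\gcd(n,D(V))=1,\qquad\text{and no }q\in\cE\text{ has }q\,\|\,n.
\end{equation}
Conversely, every sufficiently large $n$ satisfying \eqref{eq:cond} is admissible.
\end{theorem}

Passing to a high power of $n$ removes both the exceptional set and the size condition.

\begin{corollary}\label{cor:powers}
For every rider $V$ there is a $K$ such that, for all $n\geq1$, the following are equivalent:
\textup{(i)} $\gcd(n,D(V))=1$;
\textup{(ii)} some multiple of $n$ is admissible;
\textup{(iii)} $n^k$ is admissible for every $k\geq K$.
\end{corollary}

We work out the criterion for three families of riders.

\begin{theorem}\label{thm:families}\leavevmode
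\begin{enumerate}
\item[(a)] Let $V$ be the set of positive roots of a reduced irreducible root system of rank $d$ and Coxeter number $h$, with the root lattice identified with $\ZZ^d$.
A positive integer is admissible if and only if all its prime factors are at least $h$.
\item[(b)] Let $G$ be a graph on $\{1,\dots,d\}$ with clique number $\omega\geq2$ and chromatic number $\chi$, and let $V=\{e_i-e_j:ij\in E(G),\ i<j\}$.
Then $D(V)=\lcm(1,\dots,\omega-1)$.
A prime $p$ is admissible if and only if $p\geq\chi$, whereas its sufficiently high powers are admissible if and only if $p\geq\omega$.
\item[(c)] If every three vectors of $V$ are linearly independent, then $D(V)=1$.
\end{enumerate}
\end{theorem}

\subsection{History}
In the plane, power sums go a long way. They give P\'olya's theorem, and they show that a rider consisting of the two axes and any set of integer slopes has a configuration only when it has an affine one; see, for example, \cite[Theorem~3.1]{bhunia}.
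For queens in three dimensions, Klarner \cite{klarner} found affine configurations when $\gcd(n,210)=1$, and van Rees \cite{vanRees} conjectured that no other $n$ is admissible.
That conjecture and its extension to all $d$ by Bell and Stevens \cite{bellstevens} were proved in \cite{HLS}: the admissible $n$ for queens are those with no prime factor below $2^d$.

In all these cases the affine construction accounts for every admissible $n$.
Theorem~\ref{thm:families} shows how badly this can fail.
In three dimensions one can choose directions, no three coplanar, that represent every point of the projective plane modulo each of any finitely many given primes. No multiple of any of these primes then has an affine configuration, yet every integer has an admissible power.

Our problem is also a case of the question of Kolountzakis \cite{kol} of when several subgroups of equal index in an abelian group have a common transversal.
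Criteria are known for three subgroups, by Aivazidis, Loukaki, and Sambale \cite{ALS} in the cyclic case and by Loukaki and Spyridakis \cite{LS} in general.
These cover riders with $r=3$, including some that need non-affine configurations.
We know of no earlier criterion for general $V$.

The proof draws on several sources.
The idea of convolving a configuration with a function of complementary Fourier support comes from \cite{HLS}, and the product construction in Lemma~\ref{lem:product} is P\'olya's.
Balanced fields are the numerators of logarithmic $1$-forms, in the sense of Saito \cite{saito}, on a toric arrangement. Logarithmic $1$-forms on graphic arrangements were recently studied by Abe and Murai \cite{AM}.
To build configurations we use absorption, which Bowtell and Keevash \cite{BK} applied to queens on the two-dimensional torus.
We follow the scheme of Delcourt and Postle \cite{DP}, with gadgets modelled on the splitting and elimination steps of Keevash \cite{keevash}.

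\subsection{Organization}
Sections~\ref{sec:sufficiency} and~\ref{sec:necessity} contain the two directions of Theorem~\ref{thm:main}.
Theorem~\ref{thm:families} is proved in Section~\ref{sec:families}, where we also recover the result for queens.
Section~\ref{sec:variants} collects some remarks and open questions.

\section{Sufficiency}\label{sec:sufficiency}

The following notation is used in the rest of the article.
Let $\Gamma=\Gamma_n:=(\ZZ/n\ZZ)^d$ and $R:=\ZZ[X_1^{\pm1},\dots,X_d^{\pm1}]$.
For $x\in\ZZ^d$ we write $X^x$ for the corresponding monomial, and for an integer $n$ we write $X^n$ for $(X_1^n,\dots,X_d^n)$.
Let $I_n$ be the ideal generated by the $X_i^n-1$, so that $R/I_n$ is the ring of integer functions on $\Gamma$ under convolution. Put
\[
\nabla_v:=X^v-1,\quad \Delta:=\prod_{v\in V}\nabla_v,\quad \Delta_v:=\Delta/\nabla_v,\quad
N_{v,n}:=\sum_{j=0}^{n-1}X^{jv},\quad \Theta_n:=\sum_{x\in\{0,\dots,n-1\}^d}X^x.
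\]
The $\nabla_v$ are pairwise non-associate primes of $R$.
Any quotient of $R$ by elements of the form $X^x-1$ is a group ring, and so has no additive torsion.

We identify a field $b$ with $\sum_xb(x)X^x\in R^d$.
It is balanced if and only if, for each $v\in V$,
\begin{equation}\label{eq:beta}
b\equiv\beta_vv\pmod{\nabla_v}\quad\text{for some }\beta_v\in R.
\end{equation}
Equivalently, $\nabla_v\mid\ip\lambda b$ for all integer vectors $\lambda\perp v$.
Fix $\eta\in\ZZ^d$ with $\kappa:=\prod_v\ip v\eta\neq0$, and write $u[\tau]:=u(e^{\tau\eta_1},\dots,e^{\tau\eta_d})$.
By \eqref{eq:res} and the vanishing of the lower moments, a balanced field satisfies
\begin{equation}\label{eq:limit}
\tau\ip\eta{b[\tau]}=\kappa\res(b)\tau^r+O(\tau^{r+1}),\qquad\text{while}\qquad\Delta[\tau]=\kappa\tau^r+O(\tau^{r+1}).
\end{equation}
For $\lambda\in\ZZ^d$, let $\mathrm d_\lambda$ be the derivation with $\mathrm d_\lambda X^x=\ip\lambda xX^x$.

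We use the Artin--Rees lemma in the following form. If $\pi\colon E'\to E$ is a homomorphism of finitely generated modules over a Noetherian ring and $\mathfrak a$ is an ideal, then there is a $c$ such that $\pi(E')\cap\mathfrak a^kE\subseteq\pi(\mathfrak a^{k-c}E')$ for all $k\geq c$.

\subsection{Signed solutions}
A \emph{signed solution of order $n$} is an $f\in R$ with $N_{v,n}f\equiv\Theta_n\pmod{I_n}$ for all $v\in V$.
In other words, $f$ represents an integer function on $\Gamma$ with sum $1$ on every line.
Every configuration gives a signed solution.

\begin{lemma}\label{lem:product}\leavevmode
\begin{enumerate}
\item[(a)] If $f$ and $f'$ are signed solutions of orders $n$ and $t$, then $f(X)f'(X^n)$ is one of order $tn$.
\item[(b)] There is a signed solution of order $n$ if and only if there is one of order $q$ for every $q\,\|\,n$.
\item[(c)] If every prime factor of $n$ is at least $r$, then there is an affine configuration.
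\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $N_{v,tn}=N_{v,n}(X)N_{v,t}(X^n)$ and $\Theta_{tn}=\Theta_n(X)\Theta_t(X^n)$, together with $I_n\Theta_t(X^n)\subseteq I_{tn}$.
It gives one implication of (b).
For the other, push a signed solution forward to $\Gamma_q$. The result has all line sums equal to $(n/q)^{d-1}$, while the constant function $1$ has all line sums equal to $q$. Some integer combination of the two has line sums $1$.
For (c), note that $r\leq p$ hyperplanes through the origin cannot cover $(\ZZ/p\ZZ)^d$, and apply the Chinese remainder theorem.
\end{proof}

The next lemma shows that, at high prime powers, residues account for every obstruction to a signed solution.

\begin{lemma}\label{lem:stable}
If the prime $p$ does not divide $D(V)$, then there is a signed solution of order $p^k$ for all sufficiently large $k$.
\end{lemma}
\begin{proof}
Let $n=p^k$.
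An integer system $Ax=\1$ has an integer solution if and only if $y^\intercal\1\in\ZZ$ for every rational $y$ such that $y^\intercal A$ is integral.
So suppose the lines are given rational weights such that the total weight through each cell is an integer, and let $g\in R$ represent this integer function.
The sum of all the weights is $g(1)/n$, and it suffices to show that this number is $p$-integral.

As a function on $\Gamma$, the element $g$ is a sum of functions each invariant under some $v\in V$. Hence $\Delta g\in I_n$, say
\begin{equation}\label{eq:cert}
\Delta g=\sum_{i=1}^d(X_i^n-1)b_i,\qquad b=(b_1,\dots,b_d)\in R^d.
\end{equation}
We claim that $b$ is close to a balanced field.
If $\lambda\perp v$, then $\mathrm d_\lambda\nabla_v=0$, so applying $\mathrm d_\lambda$ to \eqref{eq:cert} gives $n\ip\lambda b\in(\nabla_v)+I_n$.
The quotient by this ideal is torsion-free, so $\ip\lambda b\in(\nabla_v)+I_n$.

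Let $\pi\colon R^d\to E:=\bigoplus_v(R/\nabla_v)^{d-1}$ record the inner products with a basis of $v^\perp\cap\ZZ^d$ for each $v$.
Its kernel consists of the balanced fields, and we have shown that $\pi(b)\in I_nE$.
Let $\mathfrak m:=(p,X_1-1,\dots,X_d-1)$.
Since $(X_i^{p^{j+1}}-1)/(X_i^{p^j}-1)\in\mathfrak m$ for all $j$, we have $I_n\subseteq\mathfrak m^k$.
By the Artin--Rees lemma, $b=b'+b''$ with $b'$ balanced and $b''\in\mathfrak m^{k-c}R^d$, where $c$ depends only on $V$ and $p$.

Now substitute $X_i=e^{\tau\eta_i}$ in \eqref{eq:cert} and use \eqref{eq:limit}. We find that $r!\,\kappa\,(g(1)/n-\res(b'))$ is the $r$th derivative at $\tau=0$ of
\[
\sum_{i=1}^d\left(\frac{e^{n\eta_i\tau}-1}n-\eta_i\tau\right)b_i[\tau]+\tau\ip\eta{b''[\tau]}.
\]
At $\tau=0$, all derivatives of the $b_i[\tau]$ are integers, all derivatives of the factors in parentheses are multiples of $n$, and the derivatives of $b''[\tau]$ of order at most $r$ are multiples of $p^{k-c-r}$.
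So $g(1)/n-\res(b')$ is $p$-integral once $k\geq c+r+\nu_p(r!\,\kappa)$.
By hypothesis, $\res(b')$ is $p$-integral too.
\end{proof}

The other ingredient is the following proposition, whose proof occupies the rest of this section.

\begin{proposition}\label{prop:positive}
If $n$ is sufficiently large in terms of $V$ and there is a signed solution of order $n$, then $n$ is admissible.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency direction]
Define $\cE$ to be the set of prime powers $q$ coprime to $D(V)$ for which there is no signed solution of order $q$.
It is finite by Lemmas~\ref{lem:product}(c) and~\ref{lem:stable}.
If $n$ satisfies \eqref{eq:cond}, then Lemma~\ref{lem:product}(b) gives a signed solution of order $n$, and Proposition~\ref{prop:positive} applies.
\end{proof}

\subsection{A reserve of lines}
Our plan for Proposition~\ref{prop:positive} is as follows.
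We set aside a sparse set $U$ of lines, and then a sparse set $S_0$ of non-attacking cells.
A nibble theorem covers all remaining lines, along with part of $U$.
The signed solution shows that the uncovered part of $U$ can be covered with integer weights.
We will arrange that these weights are bounded by a small function fixed in advance, and that $S_0$ can be rearranged to cancel the negative ones.

Here is the nibble theorem, which is the ``nibble with reserves'' of \cite[Section~2]{DP}, proved in \cite{DP22}.

\begin{theorem}[Delcourt--Postle]\label{thm:nibble}
For every $r\geq2$ there is an $\alpha_0\in(0,1)$ such that the following holds for all large $Q$.
Let $H$ be an $r$-uniform multi-hypergraph on $A\sqcup B$ with codegrees at most $Q^{2/3}$, which is the edge-disjoint union of $H_1$ and $H_2$.
Suppose that $H_1$ has vertex set $A$ and all its degrees lie in $[Q-Q^{2/3},Q]$.
Suppose that every edge of $H_2$ has exactly one vertex in $A$, and that the degrees of $H_2$ are at least $Q^{1-\alpha_0}$ on $A$ and at most $Q$ on $B$.
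Then $H$ has a matching that covers $A$.
\end{theorem}

By Lemma~\ref{lem:product}(c) we may assume $r\geq3$.
Put $\alpha:=\min(\alpha_0,1/10)/r$ and $s:=\lceil4r/\alpha\rceil$.
Until the end of the section, $n$ is large and implied constants depend only on $V$.

Let $\cL$ be the set of lines. Write $\delta_x\in\RR^\Gamma$ for the indicator of a cell and $[x]_v\in\RR^\cL$ for the indicator of its $v$-line.
The line-sum map $\partial\colon\RR^\Gamma\to\RR^\cL$ is given by $\partial\delta_x=\sum_v[x]_v$.
A \emph{plane} is a coset of the subgroup generated by two distinct elements of $V$.
Two distinct lines share $O(1)$ cells.

The \emph{cube} with base $x\in\Gamma$ and steps $t\in(\ZZ/n\ZZ)^V$ has vertices $x_I:=x+\sum_{v\in I}t_vv$ for $I\subseteq V$.
Its \emph{alternating sum} $\sum_I(-1)^{|I|}\delta_{x_I}$ lies in $\ker\partial$.

Order $V$, and let $P_v$ be the operator that averages a function over $v$-lines.
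For $\gamma\in\RR^\cL$, let $\gamma_v(x)$ be $1/n$ times the value of $\gamma$ on the $v$-line through $x$, and put
\[
\Psi\gamma:=\sum_{v}\Bigl(\prod_{w<v}(1-P_w)\Bigr)\gamma_v.
\]
If $\gamma=\partial h$, then $\gamma_v=P_vh$, and the sum telescopes to $h-\prod_v(1-P_v)h$.
The function $\prod_v(1-P_v)h$ is a real combination of alternating sums of cubes.
It follows that these sums span $\ker\partial$, and that
\begin{equation}\label{eq:psi}
\partial\Psi\gamma=\gamma\quad\text{and}\quad|\Psi\gamma|_\infty\leq2^r|\gamma|_\infty/n\qquad\text{for all }\gamma\in\partial\RR^\Gamma.
\end{equation}

Fix a linear map $\phi\colon\ZZ^d\to\ZZ^2$ under which the vectors of $V$ remain pairwise independent.
A \emph{fibre} is a fibre of the induced map $\Gamma\to(\ZZ/n\ZZ)^2$. A fibre and a plane share $O(1)$ cells.
The function $\psi_v(x):=\det(\phi v,\phi x)\in\ZZ/n\ZZ$ is constant on $v$-lines, is $O(1)$-to-one on every other line, and takes each value on $O(n)$ fibres.

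Choose sets $A_v\subseteq\ZZ/n\ZZ$ by including each element independently with probability $n^{-\alpha}$. Let $U$ consist of the $v$-lines on which $\psi_v\in A_v$, for all $v$.
With positive probability, $|A_v|\leq2n^{1-\alpha}$ for all $v$, and every line contains
\begin{enumerate}
\item[(U1)] $n^{1-(r-1)\alpha}\pm n^{0.6}$ cells whose other $r-1$ lines all belong to $U$, and
\item[(U2)] $(1-n^{-\alpha})^{r-1}n\pm n^{0.6}$ cells none of whose other lines belongs to $U$.
\end{enumerate}
This follows from McDiarmid's inequality, since each of the $rn$ random choices changes each count by $O(1)$.
Fix such a $U$. On any line, $O(n^{1-\alpha})$ cells lie on another line that belongs to $U$.

\subsection{A fixed bound for all leftovers}

\begin{lemma}\label{lem:capacity}
There is a function $\mu\colon\Gamma\to\ZZ_{\geq0}$, with sum $O(n^{1-\alpha/2})$ on every plane, such that the following holds.
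If $L\subseteq U$ and $\1_L\in\partial\ZZ^\Gamma$, then $\1_L=\partial h$ for some $h\in\ZZ^\Gamma$ with $|h|\leq\mu$ pointwise.
\end{lemma}
\begin{proof}
We use digit expansions to construct integer linear maps $C\colon\RR^\cL\to\RR^\Gamma$ and $T\colon\RR^\Gamma\to\RR^\Gamma$ with $\partial=\partial C\partial+\partial T$, where the image of $T$ is supported on very few fibres. We then round a real solution on these fibres.

\emph{Step 1: the map $C$.}
Let $M$ be the product of the numbers $|\det(\phi v,\phi w)|$ over all pairs in $V$.
For $v\neq w$, the map $\phi$ is injective on $\ZZ v+\ZZ w$, with image containing $M\ZZ^2$. Let $\theta_{vw}\colon M\ZZ^2\to\ZZ v+\ZZ w$ be its inverse.
For each $v$, pick $v'\neq v$ and put $u_v:=M\phi v'$.
Every $a\in M^2\ZZ^2$ can be written uniquely as $\sigma_v(a)\phi v+\lambda_v(a)u_v$ with integer coefficients, and then
\begin{equation}\label{eq:theta}
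\theta_{vw}(a)=\sigma_v(a)v+\lambda_v(a)\theta_{vw}(u_v).
\end{equation}

For each $v$ there is an identity, valid for all $z\in\Gamma$ and $y\in\ZZ^s$, of the form
\begin{equation}\label{eq:rewrite}
[z]_v=\partial C_v(z,y)+\sum_j\pm\Bigl[z-\sum_{i\notin E_j}y_i\theta_{v,w_{ij}}(u_v)\Bigr]_v,\qquad E_j\subseteq\{1,\dots,s\},\quad|E_j|\leq r-2.
\end{equation}
Here $j$ takes $O(1)$ values, and $C_v(z,y)$ is a signed sum of $O(1)$ cells of the form $z+\sum_iy_ig_i$. The signs, the sets $E_j$, the directions $w_{ij}\neq v$, and the vectors $g_i\in\ZZ^d$ do not depend on $z$, $y$, or $n$.

To obtain it, start from $[z]_v$, which has the displayed shape with $E=\{1,\dots,s\}$.
Given a term $[z']_v$ with $|E|\geq r-1$, assign distinct indices $i(w)\in E$ to the directions $w\neq v$, and let $t_ww$ be the $w$-component of $y_{i(w)}\theta_{vw}(u_v)$. Then
\[
\partial\sum_{I\subseteq V\setminus\{v\}}(-1)^{|I|}\delta_{z'-\sum_{w\in I}t_ww}=\sum_{I\subseteq V\setminus\{v\}}(-1)^{|I|}\Bigl[z'-\sum_{w\in I}y_{i(w)}\theta_{vw}(u_v)\Bigr]_v.
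\]
This replaces $[z']_v$ by terms with smaller $E$, and repeating gives \eqref{eq:rewrite}.

Let $J$ be the total number of pairs $(v,j)$ in \eqref{eq:rewrite}. Put $m_0:=\lceil n^{1/(sJ)}\rceil$ and $m:=m_0^J$, so that $n\leq m^s=O(n)$.
On each $v$-line $\ell$, choose a cell $z_\ell$ with
\[
\phi z_\ell\equiv c_\ell+\Bigl(\sum_{i=1}^sy_{\ell,i}\Bigr)u_v\pmod n,\qquad c_\ell\in\{0,\dots,M^2-1\}^2,\quad y_{\ell,i}\in m^{i-1}\{0,\dots,m-1\}.
\]
Define $C$ to send the indicator of $\ell$ to $C_v(z_\ell,y_\ell)$.

\emph{Step 2: the map $T$.}
Fix a cell $x$. In a way that depends only on its fibre, write
\[
\phi x\equiv c+\sum_{i=1}^sa_i\pmod n,\qquad a_i=\sum_{l=1}^Ja_{il},\qquad a_{il}\in M^2m^{i-1}m_0^{l-1}\{0,\dots,m_0-1\}^2,
\]
with $c\in\{0,\dots,M^2-1\}^2$.
Let $z_v,c_v,y_v$ be the data chosen in Step 1 for the $v$-line through $x$. We need two facts:
\begin{enumerate}
\item[(i)] as $x$ ranges over $\Gamma$, the vector $(y_{v,i}-\lambda_v(a_i))_{i\leq s}$ takes $O(1)$ values;
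\item[(ii)] as $x$ ranges over one fibre, the pair $(y_v,z_v-x)$ takes $O(1)$ values.
\end{enumerate}
For (i), the equation $\psi_v(x)=\psi_v(z_v)$ reads
\[
\det(\phi v,u_v)\sum_i(y_{v,i}-\lambda_v(a_i))\equiv\det(\phi v,c-c_v)\pmod n.
\]
The sum is $O(n)$, so it takes $O(1)$ values.
Its $i$th term is $m^{i-1}$ times an integer of size $O(m)$. Reducing modulo $m,m^2,\dots,m^s$ in turn leaves $O(1)$ choices for each term.
For (ii), fact (i) leaves $O(1)$ choices of $y_v$. Moreover $z_v-x=tv$, where $t\phi v$ is determined modulo $n$ by $c_v$, $y_v$ and the fibre, which leaves $O(1)$ choices of $t$.

For a tuple $e=(e_1,\dots,e_s)$ of vectors in $\ZZ^d$ with $\phi e_i\in M^2\ZZ^2$, put
\[
z_v(e):=z_v-\sum_i\bigl(e_i-\sigma_v(\phi e_i)v\bigr),\qquad y_{v,i}(e):=y_{v,i}-\lambda_v(\phi e_i),
\]
\[
F(e):=\delta_{x-\sum_ie_i}-\sum_vC_v(z_v(e),y_v(e)).
\]
Then $F(0)=\delta_x-C\partial\delta_x$.
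The cell $z_v(e)$ lies on the $v$-line through $x-\sum_ie_i$, so \eqref{eq:rewrite} gives
\[
\partial F(e)=\sum_{v,j}\pm\Bigl[x-\sum_ie_i-\sum_{i\notin E_j}y_{v,i}(e)\theta_{v,w_{ij}}(u_v)\Bigr]_v.
\]
By \eqref{eq:theta}, the term indexed by $(v,j)$ is unchanged when $\theta_{v,w_{ij}}(a)$ is added to $e_i$, for any $i\notin E_j$ and $a\in M^2\ZZ^2$.

Call $(e,P)$ a \emph{state} if $P$ is a set of pairs $(i,l)$ and $\phi e_i=\sum_{l:(i,l)\notin P}a_{il}$ for every $i$.
Initially $e=0$ and $P$ contains all $sJ$ pairs.
If $|P|\geq(r-1)J$, we can greedily assign to the $J$ terms $(v,j)$ distinct pairs $(i,l)\in P$ with $i\notin E_j$.
Associate with each term the shift that adds $\theta_{v,w_{ij}}(a_{il})$ to $e_i$.
The $J$-fold difference of $\partial F$ along these shifts is zero, because each term is invariant under one of them.
This expresses $\partial F(e)$ as a signed sum of values of $\partial F$ at states with smaller $P$.
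Repeating, we write $\partial F(0)$ as a signed sum of $O(1)$ values $\partial F(e)$ at states with $|P|<(r-1)J$. These states depend only on the fibre of $x$.
Let $T\delta_x$ be the same signed sum of the $F(e)$. By construction, $\partial T=\partial-\partial C\partial$.

In any state we have, modulo $n$,
\[
\phi\Bigl(x-\sum_ie_i\Bigr)\equiv c+\sum_{(i,l)\in P}a_{il},\qquad\phi z_v(e)\equiv c_v+\sum_iy_{v,i}(e)u_v,
\]
and $y_{v,i}(e)=y_{v,i}-\lambda_v(a_i)+\sum_{l:(i,l)\in P}\lambda_v(a_{il})$.
By (i), the fibres of the cells in $F(e)$ are determined, up to $O(1)$ choices, by the $a_{il}$ with $(i,l)\in P$.
So all the $T\delta_x$ are supported on a fixed union $B$ of $O(m_0^{2rJ})=O(n^{\alpha/2})$ fibres.

By (ii), the cells of $T\delta_x$ differ from $x$ by vectors from a set of size $O(1)$ that depends only on the fibre of $x$.
A given cell therefore occurs in $T\delta_x$ for $O(1)$ cells $x$ of each fibre. Hence
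\begin{equation}\label{eq:Tbound}
|Th|_\infty=O(\|h\|),\qquad\text{where }\|h\|:=\sum_{\text{fibres }\Phi}\ \max_{x\in\Phi}|h(x)|.
\end{equation}

\emph{Step 3: rounding.}
Let $\1_L=\partial h_0$ with $h_0\in\ZZ^\Gamma$, and put $h_1:=\Psi\1_L$.
Each function $(\1_L)_v$ is bounded by $1/n$ and supported on $O(n^{2-\alpha})$ fibres.
The norm $\|\cdot\|$ is translation invariant, so $\|h_1\|=O(n^{1-\alpha})$, and $|Th_1|_\infty=O(n^{1-\alpha})$ by \eqref{eq:Tbound}.

By \eqref{eq:psi}, $h_0-h_1\in\ker\partial$, so $h_0-h_1=\sum_kt_k\Pi_k$ with $t_k\in\RR$, where the $\Pi_k$ are alternating sums of cubes.
Each $T\Pi_k$ is an integer vector in $\ker\partial$ with $\ell^1$-norm $O(1)$.
The Beck--Fiala theorem \cite{BF} says that, in a real combination of vectors of $\ell^1$-norm at most $t$, the coefficients can be rounded to integers while changing each coordinate of the sum by at most $2t$.
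So there are integers $t_k'$ such that $h':=Th_0-\sum_kt_k'T\Pi_k$ satisfies $|h'-Th_1|_\infty=O(1)$.
The integer function $h:=C\1_L+h'$ has $\partial h=\1_L$, and $|h'|\leq O(n^{1-\alpha})\1_B$.

Finally, the $v$-lines $\ell\in U$ give rise to $O(n^{1-\alpha})$ pairs $(c_\ell,y_\ell)$, because $\psi_v(z_\ell)\in A_v$.
For a fixed pair, the $z_\ell$ are distinct cells of one fibre, and $C_v(z_\ell,y_\ell)$ consists of $O(1)$ fixed translates of $z_\ell$.
So $|C\1_L|$ is bounded by a sum of $O(n^{1-\alpha})$ indicators of fibres that does not depend on $L$.
Altogether, we can take $\mu$ to be a sum of $O(n^{1-\alpha/2})$ indicators of fibres.
\end{proof}

\subsection{Absorption}
For $f,g\in\ZZ^\Gamma$, write $f\succeq g$ if $f-g$ has the same line sums as some nonnegative integer function.
This relation is transitive and compatible with addition. Put $W:=n^{1-\alpha/2}\log n$.

\begin{lemma}\label{lem:absorber}
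There is a set $S_0$ of non-attacking cells, with $O(W)$ in each plane and none on a line of $U$, such that $h+\1_{S_0}\succeq0$ for every $h\in\ZZ^\Gamma$ with $|h|\leq\mu$ and $\partial h\geq0$.
\end{lemma}
\begin{proof}
The set $S_0$ will consist of the marked cells of a collection of gadgets of two kinds.

A \emph{splitter} at $x$ is a cube with base $x$ in which the vertices $x_I$ with $|I|$ even and positive are marked.
If $\nu$ is the sum of the indicators of its marked cells, then
\begin{equation}\label{eq:split}
\delta_x+\nu\succeq\sum_v\delta_{x_{\{v\}}}.
\end{equation}
A \emph{joiner} has a target $x$ and, for each $v$, a source $y_v$ on the $v$-line through $x$.
It consists of a cube with base $x$, in which the vertices $x_I$ with $|I|$ odd and at least $3$ are marked, together with a splitter at each $y_v$ whose step in direction $v$ leads from $y_v$ to $x_{\{v\}}$.
Applying \eqref{eq:split} at each $y_v$ and then using the cube at $x$, we get
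\begin{equation}\label{eq:join}
\sum_v\delta_{y_v}+\nu\succeq\delta_x,
\end{equation}
where $\nu$ now counts all the marked cells of the joiner.

\emph{The list of gadgets.}
Take $\mu(x)$ copies of each cell $x$.
To a line that contains $k\geq1$ copies, attach a layered directed graph with $k$ inputs, $k$ outputs, $O(k\log n)$ nodes, and all in- and out-degrees at most $2$, in which any set of inputs can be linked to any equally large set of outputs by vertex-disjoint paths.
A Bene\v s network with its surplus inputs and outputs deleted has these properties \cite[Section~3.2]{leighton}.
Each copy on the line owns one input and one output.
We represent every node by a cell of its line, and add gadgets in two rounds.

In the first round, we place a splitter at each copy of each cell $x$. Its vertex $x_{\{v\}}$ represents the input owned by this copy on its $v$-line.
For each non-input node of the network on a $v$-line $\ell$, we place a further splitter at a cell $x\in\ell$, and its vertex $x_{\{v\}}$ represents the node.
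We call the marked cells $x_{\{v,w\}}$, for $w\neq v$, the \emph{helpers} of the node. They lie on the other $r-1$ lines through $x_{\{v\}}$.
We distribute the bases of these splitters so that each $x$ is used $O(\mu(x)\log n)$ times.

In the second round, for each arc $y\to z$ of each network, we place a joiner with target $z$ whose sources are $y$ and the helpers of $z$.
For each copy of each cell $x$, we place a joiner with target $x$ whose sources are the $r$ outputs owned by this copy.

\emph{The absorbing property.}
Suppose that the marked cells are distinct, and let $S_0$ be the set of them.
Write $h=h^+-h^-$ for the positive and negative parts of $h$, and select $|h(x)|$ copies of each $x$.
Apply \eqref{eq:split} to each positive copy. This yields the cells that represent its $r$ inputs.
Since $\partial h\geq0$, every line has at least as many positive as negative copies. We can therefore link some of the inputs so obtained, by disjoint paths, to all outputs owned by negative copies.
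Move along each path by applying \eqref{eq:join} to its arcs in turn, and then apply \eqref{eq:join} to each negative copy.
No marked cell is spent twice, because the paths are vertex-disjoint.
We conclude that $h^++\1_{S_0}\succeq h^-$.

\emph{Placing the gadgets.}
A random splitter has independent uniform steps.
In a random joiner, the steps $t_v$ of the cube at the target are independent and uniform, as are the steps of the splitter at $y_v$ in directions other than $v$. The remaining step of that splitter is $t_v$ plus a constant.
Thus each individual cube has independent uniform steps.

Two marked cells of one random gadget share a $w$-line with probability $O(1/n)$.
To see this, it suffices to find a step in a direction $u\neq w$ that moves exactly one of them.
If they are vertices $x_I$ and $x_{I'}$ of the same cube, use $|I\triangle I'|\geq2$.
If they belong to different splitters, use that these have no steps in common and that marked vertices have $|I|\geq2$.
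If one is a vertex $x_I$ of the cube at the target and the other belongs to the splitter at $y_v$, take $u\in I\setminus\{v,w\}$.

Choose the gadgets one at a time at random, conditioning each on the event that its marked cells share no line with one another or with earlier marked cells, and lie on no line of $U$.
Stop if some plane contains more than $n^{1-\alpha/4}$ marked cells.
Until then, the event has probability $1-o(1)$.
Indeed, given a marked vertex $x_I$ and a direction $w$, choose $u\in I\setminus\{w\}$ and fix the other steps of its cube.
Then $x_I$ is uniform on a $u$-line.
On this line, $O(n^{1-\alpha})$ cells have their $w$-line in $U$. Only $O(n^{1-\alpha/4})$ cells share a $w$-line with an earlier marked cell, since all such marked cells lie in one plane.

So conditioning at most doubles any probability.
Suppose that the bases of the cubes in a round number $O(W)$ in every plane, counted with multiplicity.
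For a plane $\Pi$ and a set $I$, the unconditioned probabilities that $x_I\in\Pi$, summed over all cubes of the round, equal the expected number of bases in the random translate $\Pi-\sum_{v\in I}t_vv$. This is $O(W)$.
Each gadget has $O(1)$ vertices. By Chernoff's bound for adapted sequences and a union bound, with high probability the round puts $O(W)$ vertices, marked or not, in every plane. In particular, the process does not stop.

The bases in the first round satisfy the supposition by Lemma~\ref{lem:capacity}. Fix a successful outcome of that round.
The bases in the second round are vertices from the first round, each used $O(1)$ times, so they satisfy it as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Let $Z$ consist of $U$ and the lines that meet $S_0$.
Let $\Gamma_U$ and $\Gamma_Z$ be the sets of cells that lie on no line of $U$ and of $Z$, respectively.
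A line outside $Z$ has only $O(W)=o(n)$ cells outside $\Gamma_Z$.

We first put nearly regular weights on $\Gamma_Z$. By (U2),
\[
\gamma:=\partial\left(\frac{\1_{\Gamma_U}}{(1-n^{-\alpha})^{r-1}n}-\1_{S_0}\right)=\1_{\cL\setminus Z}+O(n^{-0.4}).
\]
Define
\[
f_0:=\1_{\Gamma_Z}/n,\qquad\epsilon_k:=\gamma-\partial f_k,\qquad f_{k+1}:=f_k+\1_{\Gamma_Z}\Psi\epsilon_k.
\]
Then $|\epsilon_0|_\infty=o(1)$, and on $Z$ we always have $\epsilon_k=\gamma=O(n^{-0.4})$.
By \eqref{eq:psi}, $\epsilon_{k+1}=\partial(\1_{\Gamma\setminus\Gamma_Z}\Psi\epsilon_k)$, which is at most $|\epsilon_k|_\infty/2$ in absolute value outside $Z$.
So for $k=\lceil\log_2n\rceil$, the function $f_k$ equals $(1+o(1))/n$ on $\Gamma_Z$, vanishes elsewhere, and has sum $1+O(n^{-0.4})$ on each line outside $Z$.

Regard each cell as an edge whose vertices are its $r$ lines. All codegrees are $O(1)$.
Form $H_1$ by keeping each $x\in\Gamma_Z$ independently with probability $nf_k(x)/2$.
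With high probability, all its degrees on $\cL\setminus Z$ are $n/2\pm n^{0.62}$.
Let $H_2$ consist of the cells with one line outside $Z$ and $r-1$ lines in $U$.
Its degrees are at least $n^{1-\alpha_0}$ on $\cL\setminus Z$ by (U1), and are $O(n^{1-\alpha})$ on $U$ because $r\geq3$.
Theorem~\ref{thm:nibble}, with $Q=\lceil n/2+n^{0.62}\rceil$, gives a non-attacking set $S_1$ that covers all of $\cL\setminus Z$ and otherwise covers only lines of $U$.

Let $L\subseteq U$ be the set of lines that meet neither $S_0$ nor $S_1$.
Since a signed solution exists, $\1_L=\1_\cL-\partial\1_{S_0}-\partial\1_{S_1}$ lies in $\partial\ZZ^\Gamma$.
By Lemmas~\ref{lem:capacity} and~\ref{lem:absorber}, there is a nonnegative integer function $f$ with $\partial f=\1_L+\partial\1_{S_0}$.
Now $f+\1_{S_1}$ is a nonnegative integer function with all line sums equal to $1$, so it is the indicator of a configuration.
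\end{proof}

\section{Necessity}\label{sec:necessity}

We now show that an admissible $n$ is coprime to $D(V)$. Since $D(V)\mid(r-1)!$, we may again assume $r\geq3$.

For queens, the proof in \cite{HLS} constructs an integer function $g$ with $\Delta g\in I_n$ and $n\nmid g(1)$.
From a general balanced field we will obtain only a rational function $g$ of this kind. Its denominator is bounded, and each $\Delta_vg$ is integral as a function on $\Gamma$.
We compensate by improving the signed solution against which $g$ is tested: by the next lemma, it can be taken to be $p$-adically close to a combination of the $\Delta_v$.

For each pair of vectors in $V$, choose a nonzero $2\times2$ minor, and let $M$ be the product of these minors.

\begin{lemma}\label{lem:improve}
Let $p$ be a prime. Suppose that there is a signed solution of order $t$, and that $k:=\nu_p(t)-\nu_p(M)\geq0$.
Then there is a signed solution of order $t^{\binom r2}$ in the ideal of $R$ generated by $p^k$ and the $\Delta_v$.
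\end{lemma}
\begin{proof}
Let $f$ be a signed solution of order $t$, and let $v\neq w$.
The sum of $f$ over any coset of the subgroup of $\Gamma_t$ generated by $v$ and $w$ is the number $j$ of $v$-lines in that coset.
Since $jw$ is a multiple of $v$ in $\Gamma_t$, we have $t\mid jM$, and so $p^k\mid j$.
Thus $f$ is congruent modulo $I_t$ to some $f_{vw}\in(\nabla_v,\nabla_w,p^k)$, which is again a signed solution.

List the $f_{vw}$, one for each unordered pair, as $f_0,f_1,\dots$.
By Lemma~\ref{lem:product}(a), the product $\prod_if_i(X^{t^i})$ is a signed solution of order $t^{\binom r2}$.
The substitution $X\mapsto X^{t^i}$ maps each ideal $(\nabla_v)$ into itself, so the product lies in
\[
(p^k)+\prod_{\{v,w\}}(\nabla_v,\nabla_w).
\]
A choice of one element from every pair misses at most one element of $V$. So each generator of the product of ideals is divisible by some $\Delta_v$.
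\end{proof}

We next construct the auxiliary function. In the rest of this section, congruences modulo $I_n$ are taken in $R\otimes\QQ$. They can be checked by evaluating at the points $\zeta$ whose coordinates are $n$th roots of unity.

\begin{lemma}\label{lem:g}
Let $b$ be a balanced field, with $\beta_v$ as in \eqref{eq:beta}.
There are a positive integer $c$ and a rational polynomial $P$ with $P(0)=\res(b)$ such that, for every $n\geq1$, some $g\in c^{-1}R$ satisfies
\[
g(1)=nP(n)\qquad\text{and}\qquad\Delta_vg\equiv\beta_vN_{v,n}\pmod{I_n}\quad\text{for all }v\in V.
\]
\end{lemma}
\begin{proof}
Introduce new variables $Y_1,\dots,Y_d$. Let $S:=\QQ[X^{\pm1},Y^{\pm1}]$ and $\mathfrak y:=(Y_1-1,\dots,Y_d-1)$, and consider the natural map
\[
\pi\colon S\to E:=\bigoplus_{v\in V}S/(X^v-1,Y^v-1).
\]
Let $L$ be the Taylor polynomial of degree $m$ of the logarithm at $1$, and put $G_0:=\sum_ib_i(X)L(Y_i)$.
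For each $v$,
\[
G_0\equiv\beta_v\sum_iv_iL(Y_i)\equiv\beta_vL(Y^v)\equiv0\pmod{(X^v-1,Y^v-1)+\mathfrak y^m}.
\]
So $\pi(G_0)\in\mathfrak y^mE$. For large $m$, the Artin--Rees lemma gives $\pi(G_0)\in\pi(\mathfrak y^2)$.
We thus obtain $G\in\ker\pi$ with
\begin{equation}\label{eq:G}
G\equiv\sum_ib_i(X)(Y_i-1)\pmod{\mathfrak y^2}.
\end{equation}
Let $c$ be a common denominator of the coefficients of $G$.
The Laurent polynomial $G(X,X^n)$ is divisible by every $\nabla_v$, so $g:=G(X,X^n)/\Delta$ lies in $c^{-1}R$.

The number $\kappa g(1)$ is the coefficient of $\tau^r$ in $G(X,X^n)[\tau]$, which is a polynomial in $n$.
By \eqref{eq:G} and \eqref{eq:limit}, its constant term is zero and its linear coefficient is $\kappa\res(b)$. This defines $P$.

It remains to check the congruence at each $\zeta$, using $\nabla_v\cdot\Delta_vg=G(X,X^n)$.
If $\zeta^v\neq1$, then both $\Delta_vg$ and $N_{v,n}$ vanish at $\zeta$.
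If $\zeta^v=1$, choose $\lambda$ with $\ip\lambda v=1$, apply $\mathrm d_\lambda$, and evaluate at $\zeta$. By \eqref{eq:G},
\[
(\Delta_vg)(\zeta)=n\ip\lambda{b(\zeta)}=n\beta_v(\zeta)=(\beta_vN_{v,n})(\zeta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity direction]
Let $n_0$ be admissible. By Lemma~\ref{lem:product}(b), no $q\in\cE$ has $q\,\|\,n_0$.
Let $p$ be a prime factor of $n_0$ and let $b$ be a balanced field. We must show that $\res(b)$ is $p$-integral.

Take $c$ and $P$ from Lemma~\ref{lem:g}.
Let $t$ be a power of $n_0$ so high that $k:=\nu_p(t)-\nu_p(M)\geq\nu_p(c)$, and put $n:=t^{\binom r2}$.
By Lemmas~\ref{lem:product}(a) and~\ref{lem:improve}, there is a signed solution of order $n$ of the form
\[
f=p^ku+\sum_vu_v\Delta_v,\qquad u,u_v\in R.
\]
Let $g$ be given by Lemma~\ref{lem:g} for this $n$, and let $\zeta\neq1$ satisfy $\zeta^n=1$.
If $\zeta^v=1$ for some $v$, then $nf(\zeta)=\Theta_n(\zeta)=0$. Otherwise $g(\zeta)=0$ by Lemma~\ref{lem:g}.
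Also $f(1)g(1)=n^dP(n)$. Therefore
\[
P(n)\Theta_n\equiv fg\equiv p^kug+\sum_vu_v\beta_vN_{v,n}\pmod{I_n}.
\]
The right side has $p$-integral coefficients, so $P(n)$ is $p$-integral.
As $t$ runs through the powers of $n_0$, the integer $n$ tends to $0$ in the $p$-adic metric. Hence $P(0)=\res(b)$ is $p$-integral.
\end{proof}

\begin{remark}
The authors of \cite{HLS} ask how arguments with polynomials relate to arguments with characters.
Our proof gives one answer. Identity \eqref{eq:res} is a relation among products of linear forms, as in P\'olya's argument. Lemma~\ref{lem:g} turns any such identity into a function with restricted Fourier support, and Lemma~\ref{lem:stable} goes in the opposite direction at high prime powers.
\end{remark}

\section{Three families of riders}\label{sec:families}

By \eqref{eq:limit}, the residue of a balanced field is
\begin{equation}\label{eq:lim2}
\res(b)=\lim_{\tau\to0}\tau\ip\eta{(b/\Delta)[\tau]}.
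\end{equation}
In particular, $\res(ub)=u(1)\res(b)$ for $u\in R$.
It also follows that residues persist when directions are added: if $V'\subseteq V$ is a rider in a sublattice, then multiplying a balanced field of $V'$ by $\prod_{v\in V\setminus V'}\nabla_v$ gives a balanced field of $V$ with the same residue.

The following lemma is the form that the obstruction of \cite{HLS} takes in our setting.

\begin{lemma}\label{lem:simplex}
Let $k\geq1$. If $y_0,\dots,y_k\in\ZZ^d$ satisfy $y_i-y_j\in\pm V$ for all $i\neq j$, then $k\mid D(V)$.
\end{lemma}
\begin{proof}
Put $Z_j:=X^{y_j}$ and $a:=\sum_jy_j/\prod_{i\neq j}(Z_j-Z_i)$.
The differences are primitive, so no three of the points are collinear. Hence $b:=\Delta a$ lies in $R^d$.
The terms of $a$ with a pole along $\nabla_v=0$ come in disjoint pairs $\{i,j\}$ with $y_i-y_j=\pm v$.
For $\lambda\perp v$ we have $\ip\lambda{y_i}=\ip\lambda{y_j}$, so the two poles cancel in $\ip\lambda a$. Thus $b$ is balanced.
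By \eqref{eq:lim2}, its residue is the limit of the divided difference $\sum_j\log Z_j/\prod_{i\neq j}(Z_j-Z_i)$ as all $Z_j\to1$. This limit is $\log^{(k)}(1)/k!=(-1)^{k-1}/k$.
\end{proof}

For queens we can take the $y_j$ in $\{0,1\}^d$. So every prime below $2^d$ divides $D(V)$, and Theorem~\ref{thm:main} recovers the necessity theorem of \cite{HLS}.

\begin{proof}[Proof of Theorem~\ref{thm:families}(a)]
The heights of the positive roots take exactly the values $1,\dots,h-1$, and so do the heights of the positive coroots.
If all prime factors of $n$ are at least $h$, the height function therefore defines an affine configuration.
For the converse, we show that each prime $p<h$ divides $D(V)$.
For $p=2$, apply Lemma~\ref{lem:simplex} to $0,v,v+w$, where $v$ and $w$ are adjacent simple roots.

Let $p$ be odd. We may replace the Dynkin diagram by a minimal connected subdiagram whose Coxeter number exceeds $p$. Its rank is still at least $2$.
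Now $h\leq2p$. In rank $2$ this holds because $h\leq6$. In higher rank it holds by minimality, because the classification shows that some proper connected subdiagram has Coxeter number at least $h/2$. (For $E_6,E_7,E_8,F_4$, take $D_5,E_6,E_7,B_3$.)

Let $\gamma_1,\dots,\gamma_m$ be the coroots of height $p$, so $m\geq1$.
By minimality, each involves every simple coroot. Thus the rank is at most $p$, and all coefficients of the $\gamma_i$ lie between $1$ and $p-1$.
No difference $\gamma_i-\gamma_j$ is a coroot, so the $\gamma_i$ are positive vectors with pairwise nonpositive inner products. They are therefore independent, and $m\leq p$.
The equations $1+\ip y{\gamma_i}\equiv0\pmod p$ define $m$ distinct affine hyperplanes in the weight lattice modulo $p$. Since $m-1<p$, some weight $y$ satisfies the first equation and no other.

Let $\rho$ be the half-sum of the positive roots, put $\mu:=\rho+py$, and let $\lambda$ be the root with coroot $\gamma_1$. Summing over the Weyl group, define
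\[
b:=\sum_w\operatorname{sgn}(w)\,X^{w\mu-\mu}\,w\lambda.
\]
Pairing $w$ with $s_vw$, where $s_v$ is the reflection in $v$, shows that $b$ is balanced.
Let $\Omega(x):=\prod_\gamma\ip x\gamma/\hgt\gamma$, where $\gamma$ runs over the positive coroots. We have
\[
\frac1{r!}\sum_w\operatorname{sgn}(w)\ip{wx}z^r=\Omega(x)\prod_{v\in V}\ip vz.
\]
Indeed, the left side is alternating of degree $r$ in $x$, and so is a multiple of $\Omega(x)$. The case $x=\rho$ follows from the Weyl denominator formula.
Differentiate at $x=\mu$ in the direction $\lambda$ and compare with \eqref{eq:res}. The translation by $-\mu$ has no effect, as the lower moments vanish. We see that $\res(b)$ is the directional derivative $\Omega_\lambda(\mu)$.

Since $h\leq2p$, the polynomial $x\mapsto\Omega(\rho+px)=\prod_\gamma(1+p\ip x\gamma/\hgt\gamma)$ has $p$-integral coefficients and reduces to $\prod_i(1+\ip x{\gamma_i})$ modulo $p$. Differentiating at $x=y$ gives
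\[
p\res(b)\equiv2\prod_{i>1}(1+\ip y{\gamma_i})\not\equiv0\pmod p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(b)]
Lemma~\ref{lem:simplex}, applied to cliques, shows that $\lcm(1,\dots,\omega-1)$ divides $D(V)$.

For the reverse divisibility, put $x_i:=X_i-1$.
Call a tuple $(c_i)$ of rational functions of $x$ a \emph{$G$-system} if the only poles of $c_i$ are simple poles along $x_i=x_j$ with $ij\in E(G)$, and $c_i+c_j$ has no pole along this hyperplane.
The \emph{order} of a rational function is the order of vanishing of its numerator at $x=0$ minus that of its denominator.
We claim that every entry of a $G$-system has order at least $1-\omega$.

We induct on $\omega$. For $\omega=1$, the entries are polynomials.
In general, consider the vertex $1$, with neighbourhood $N$. Write $c_1=u(x_1)/\prod_{j\in N}(x_1-x_j)$, where $u$ is a polynomial whose other arguments are suppressed. By partial fractions,
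\[
c_1=(\text{a polynomial})+\sum_{j\in N}\frac{c_j'}{x_1-x_j},\qquad c_j'=\frac{u(x_j)}{\prod_{l\in N\setminus\{j\}}(x_j-x_l)}.
\]
So $c_j'$ has at most simple poles, along $x_j=x_l$ with $l\in N$, and $c_j'+c_l'$ has no pole there.
On the other hand, $c_j'$ is the value of $-(x_1-x_j)c_j$ at $x_1=x_j$, so such a pole can occur only if $jl\in E(G)$.
Thus the $c_j'$, extended by zeros, form a system for the graph consisting of the edges inside $N$. This graph has clique number at most $\omega-1$.
By induction each $c_j'$ has order at least $2-\omega$, and the claim follows.

Now let $b$ be balanced, and put $c_i:=b_i/(X_i\Delta)$. After multiplying $b$ by a monomial, each $c_i$ is an integer polynomial divided by $\prod_{jl\in E(G)}(x_j-x_l)$, and \eqref{eq:beta} says that $(c_i)$ is a $G$-system.
By \eqref{eq:lim2}, $\res(b)$ is the limit as $\tau\to0$ of
\[
\sum_ic_iX_i\log X_i=\sum_ic_ix_i+\sum_{k\geq2}\frac{(-1)^k}{k(k-1)}\sum_ic_ix_i^k.
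\]
Along our curve each $x_j-x_l$ with $jl\in E(G)$ vanishes to order exactly one. So $c_i=O(\tau^{1-\omega})$ by the claim, and the terms with $k\geq\omega$ contribute $O(\tau)$ in total.
Each sum $\sum_ic_ix_i^k$ has no poles, so it is an integer polynomial by Gauss's lemma.
Hence the denominator of $\res(b)$ divides $\lcm(1,\dots,\omega-1)$.

The statement about high powers now follows from Corollary~\ref{cor:powers}.
If $p\geq\chi$, a proper colouring $\xi$ with colours in $\ZZ/p\ZZ$ gives an affine configuration.
Conversely, a signed solution $f$ of order $n>1$ is not constant on $\Gamma$, so $f(\zeta)\neq0$ for some $\zeta\neq1$ with $\zeta^n=1$.
This forces $\zeta^v\neq1$ for all $v\in V$. So $i\mapsto\zeta_i$ is a proper colouring, and $n\geq\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(c)]
Let $b$ be balanced.
For $w\neq v$ we have $\beta_vv=\beta_ww$ over the torsion-free ring $R/(\nabla_v,\nabla_w)$, so $\beta_v$ is zero in that ring.
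The vectors $w\neq v$ are pairwise independent modulo $v$, so the $\nabla_w$ are pairwise coprime in the unique factorization domain $R/\nabla_v$.
Hence $\beta_v\equiv u_v\Delta_v\pmod{\nabla_v}$ for some $u_v\in R$.
Then $b-\sum_vu_v\Delta_vv$ is divisible by $\Delta$, and \eqref{eq:lim2} gives $\res(b)=\sum_vu_v(1)\in\ZZ$.
\end{proof}

\section{Extensions and variants}\label{sec:variants}

The integer $D(V)$ can be computed for any given rider.
The balanced fields are the kernel of the map $\pi$ in Lemma~\ref{lem:stable}, and Gr\"obner bases over $\ZZ$ produce finitely many generators for this $R$-module.
Since $\res(ub)=u(1)\res(b)$, the number $D(V)$ is the least common denominator of the residues of these generators.

Corollary~\ref{cor:powers} also tells us which riders behave like queens.
Every admissible $n$ has an affine configuration if and only if, for each prime $p\nmid D(V)$, some $\xi\in(\ZZ/p\ZZ)^d$ is orthogonal to no element of $V$. Only the primes $p<r$ need to be checked.
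A simple rider that fails this test is the four-dimensional rook with the extra move $(1,1,1,1)$.
It has no affine configuration of even order, but every sufficiently high power of $2$ is admissible by Theorem~\ref{thm:families}(c).

Our results leave quantitative questions open.
Whether a given prime power lies in $\cE$ is decided by a finite system of linear equations, but we have not given explicit bounds for the elements of $\cE$, or for how large $n$ must be.
There is no bound on $\cE$ in terms of $D(V)$ alone: for a triangle-free graph, $D(V)=1$, while $\cE$ contains every prime power below the chromatic number.
It would be interesting to know, for a graph with $\omega\leq p<\chi$, the least $k$ for which $p^k$ is admissible.
We also do not know whether a signed solution of order $p^k$, with $k\geq1$, always yields one of order $p^{k+1}$.

Finally, one can let a piece attack along subspaces of a fixed higher dimension, as the hyperplane queens discussed in \cite[Section~4]{HLS} do.
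We expect that logarithmic forms of higher degree take the place of balanced fields in that setting, but we have not proved this.

\end{document}
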